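# Balanced infinitesimal bialgebras and pre-Calabi–Yau algebras: a short proof by flips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quesney proved that the cobar construction on the Koszul dual of the properad of balanced infinitesimal bialgebras lies between the properads of pre-Calabi–Yau algebras and of homotopy double Poisson gebras. We give a short, self-contained proof. One argument computes both Koszul duals involved. Signs are checked only on the six defining relations. The rest is an induction on planar trees and the vanishing of a triangle.

## 1. Introduction

Let $\mathsf{BIB}$ be the properad of Aguiar's balanced infinitesimal bialgebras [A], with coproduct of degree $-1$. Let $\mathsf{DPois}$ be the properad of Van den Bergh's double Poisson gebras [VdB], and $\mathsf{pCY}$ the dg properad of pre-Calabi–Yau algebras of degree $2$.

**Theorem 1** (Quesney [Q, Theorem 1]). *There are surjective morphisms of dg properads*
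$$\mathsf{pCY}\twoheadrightarrow\Omega(\mathsf{BIB}^{\text{¡}})\twoheadrightarrow\Omega(\mathsf{DPois}^{\text{¡}})=\mathsf{DPois}_\infty .$$
*Among the generating operations $A^{\otimes n_1}\otimes\dots\otimes A^{\otimes n_m}\to A^{\otimes m}$, the first morphism kills those with all $n_i=0$, and the second kills those with some $n_i=0$. In each case the remaining generators freely generate the target.*

**Previous work.** Leray and Vallette [LV] computed $\mathsf{DPois}^!$ and its unital extension $\mathsf{uDPois}^!$, and obtained the composite surjection. Quesney starts from their computation and proves $\mathsf{uBIB}^!\cong\mathsf{uDPois}^!$. He then shows that $\mathsf{BIB}^!\to\mathsf{uBIB}^!$ is injective by constructing an inverse on its image. This requires signed computations on trees of arbitrary size, for rotations and for compositions. It also requires reducing compositions of positive genus to eight families of "pencil boxes".

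Merkulov [M1, M2] uses the result and refers to [Q] for it. I know of no other proof of the properadic statement. Ward [W, §9] relates balanced infinitesimal bialgebras to cyclic operads, and Khoroshkin [K] constructs quadratic rewriting systems for dioperads obtained by colouring the legs of a cyclic operad. These results concern genus zero. Positive genus cannot be handled by a Koszulness argument, since Merkulov has shown that the properad $\mathsf{BIB}$ is not Koszul (see [M2, §1]).

**What is new.** The contribution is the proof. We map each Koszul dual *to* a properad of cyclic words, which requires checking only the quadratic relations. To prove that this map is bijective we may then ignore signs. The same argument covers $\mathsf{BIB}$ and $\mathsf{DPois}$, so the computation of [LV] is reproved rather than assumed. No unital extension, distributive law, confluence check or Koszulness theorem is needed. Quesney's two theorems on unital extensions follow afterwards, in §5.

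The description of $\mathsf{pCY}$ by cyclic words, or ribbon corollas, is standard [KTV, LV, M2]. The tree argument adapts the classical proof that flips connect the triangulations of a polygon.

## 2. Definitions

We work over a field of characteristic zero, with homological degrees. Graphs are connected and directed, have no directed cycles, and have labelled legs. The *genus* is the first Betti number, and a *tree* is a graph of genus zero. We write $\mathcal G(E)$ for the free properad on $E$.

### 2.1. The two quadratic properads

Subscripts label inputs and superscripts label outputs. We write $f\circ_e g$, or simply $fg$, for plugging the output $e$ of $g$ into the input $e$ of $f$.

Consider a product $\mu^x_{ab}$ of degree $0$, a coproduct $\delta^{xy}_a$ of degree $-1$, and a double bracket $\beta^{xy}_{ab}=-\beta^{yx}_{ba}$ of degree $0$. The relations are listed below. The last column is explained in §3.

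| | Relation | Word |
|---|---|---|
| R1 | $-\mu^x_{ec}\mu^e_{ab}+\mu^x_{ae}\mu^e_{bc}$ | $(a\,b\,c\,x)$ |
| R2 | $\delta^{xy}_e\delta^{ez}_a+\delta^{yz}_e\delta^{xe}_a$ | $(a\,z\,y\,x)$ |
| R3 | $-\delta^{xy}_e\mu^e_{ab}+\mu^x_{ae}\delta^{ey}_b+\mu^y_{eb}\delta^{xe}_a$ | $(a\,b\,y\,x)$ |
| R4 | $-\mu^x_{be}\delta^{ye}_a+\mu^y_{ae}\delta^{xe}_b-\mu^x_{ea}\delta^{ey}_b+\mu^y_{eb}\delta^{ex}_a$ | $(a\,x\,b\,y)$ |
| R5 | $\beta^{xy}_{ae}\mu^e_{bc}-\mu^x_{be}\beta^{ey}_{ac}-\mu^y_{ec}\beta^{xe}_{ab}$ | $(a\,x\,b\,c\,y)$ |
| R6 | $\beta^{xy}_{ae}\beta^{ez}_{bc}+\beta^{yz}_{be}\beta^{ex}_{ca}+\beta^{zx}_{ce}\beta^{ey}_{ab}$ | $(a\,x\,c\,z\,b\,y)$ |

These are the associativity, coassociativity, infinitesimal, balanced, double Leibniz and double Jacobi relations. By definition,
$$\mathsf{BIB}=\mathcal G(\mu,\delta)/(\mathrm{R1},\mathrm{R2},\mathrm{R3},\mathrm{R4}),\qquad \mathsf{DPois}=\mathcal G(\mu,\beta)/(\mathrm{R1},\mathrm{R5},\mathrm{R6}).$$

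The Koszul dual of $\mathsf P=\mathcal G(E)/(R)$ is $\mathsf P^!=\mathcal G(s^{-1}E^*)/(R^\perp)$, and the coproperad $\mathsf P^{\text{¡}}$ is its weightwise linear dual [V, LV]. A generator $f$ has a dual $f^\vee$ of degree $-1-|f|$. The orthogonal $R^\perp$ is taken in the span of all two-vertex graphs, including those with a double edge. Distinct decorated graphs are orthogonal, and the Koszul rule gives
$$\langle f^\vee\circ_e g^\vee,\ f\circ_e g\rangle=(-1)^{|f|\,|g^\vee|}.\tag{1}$$

### 2.2. Cyclic words

A *word* is a cyclic order on a finite set of letters. Each letter has a *direction*, input or output, and there is at least one output.

Let $\mathsf W$ be the direct sum, over words $w$, of the lines $w\otimes\det(I)$. Here $I$ is the set of inputs of $w$, and $\det(I)$ is the top exterior power of the vector space with basis $I$, placed in degree $1-|I|$. If $e$ is an input of $(Ue)$ and an output of $(Ve)$, set
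$$\big((Ue)\otimes(\alpha\wedge e)\big)\circ_e\big((Ve)\otimes\gamma\big)=(UV)\otimes(\alpha\wedge\gamma).\tag{2}$$
Compositions along graphs of positive genus are zero.

This is a properad, with identity $(a\,x)\otimes a$. Indeed, gluing words is associative and genus is additive under substitution. For the signs, compare the two orders of composition on a three-vertex tree, omitting wedges.

- For a chain, both orders give $\alpha\alpha'\gamma$.
- If $\gamma$ feeds $\alpha e$ and $\alpha'e'$, they give $\alpha\alpha'\gamma$ and $\alpha'\alpha\gamma$.
- If $\gamma,\gamma'$, with $n,n'$ inputs, feed $\alpha ee'$, they give $(-1)^{n+1}\alpha\gamma\gamma'$ and $(-1)^{n'}\alpha\gamma'\gamma$.

In the last two cases the results differ by the required Koszul sign.

Define subspaces $\mathsf D\subset\mathsf B\subset\mathsf C\subset\mathsf W$ as follows.

- $\mathsf C$ is spanned by the words with at least two letters.
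- $\mathsf B$ is spanned by the words with at least one input.
- $\mathsf D$ is spanned by the words in which each output is immediately preceded by an input.

By (2), these are subproperads. For each such $\mathsf Q$, the span $\overline{\mathsf Q}$ of the non-identity words is closed under composition. Let $\Omega(\mathsf Q^*)$ be the free properad on $s^{-1}\overline{\mathsf Q}{}^*$, with differential dual to the two-vertex compositions. The differential is a finite sum on each generator.

The pre-Calabi–Yau properad is
$$\mathsf{pCY}=\Omega(\mathsf C^*).$$
A word whose $m$ outputs separate blocks of $n_1,\dots,n_m$ inputs gives an operation $A^{\otimes n_1}\otimes\dots\otimes A^{\otimes n_m}\to A^{\otimes m}$ of degree $\sum n_i-2$. This is the definition in [LV, Proposition 3.2] and [Q, §5], written without choosing a basis. The basis used there is
$$W^{J_1,\dots,J_m}_{x_1,\dots,x_m}=(-1)^{m-1+|J_1|+\dots+|J_{m-1}|}\,(J_mx_m\cdots J_1x_1)\otimes(J_1\wedge\dots\wedge J_m).$$
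Reordering the wedge products gives the rotation and composition signs recorded in [Q, §4.1].

**Theorem 2.** *There are isomorphisms of properads $\mathsf{BIB}^!\cong\mathsf B$ and $\mathsf{DPois}^!\cong\mathsf D$.*

*Proof of Theorem 1 from Theorem 2.* The inclusions $\overline{\mathsf D}\subset\overline{\mathsf B}\subset\overline{\mathsf C}$ commute with composition. Restricting linear forms therefore gives dg morphisms
$$\Omega(\mathsf C^*)\to\Omega(\mathsf B^*)\to\Omega(\mathsf D^*).$$
Each kills the generators indexed by words outside the smaller properad and is the identity on the others. By Theorem 2, the last two terms are $\Omega(\mathsf{BIB}^{\text{¡}})$ and $\mathsf{DPois}_\infty$. ∎

Theorem 2 also shows that $\mathsf{BIB}^{\text{¡}}$ has no decompositions of positive genus, and formula (2) makes its cobar differential explicit.

## 3. The dual relations

From now on, $(\mathsf P,\mathsf Q)$ is either $(\mathsf{BIB},\mathsf B)$ or $(\mathsf{DPois},\mathsf D)$. Identify the dual generators with the following *elementary words*:
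$$(\mu^x_{ab})^\vee=(a\,b\,x)\otimes(a\wedge b),\qquad(\delta^{xy}_a)^\vee=(a\,y\,x)\otimes a,\qquad(\beta^{xy}_{ab})^\vee=(a\,x\,b\,y)\otimes(a\wedge b).$$
This respects degrees and symmetries, so it defines a morphism $\pi:\mathcal G(s^{-1}E^*)\to\mathsf Q$.

The source is spanned by graphs with an elementary word at each vertex, and each such graph determines an element up to sign. For $\mathsf B$, the vertices are exactly the cyclically ordered trivalent vertices with at least one input and one output. For $\mathsf D$, they are products and brackets.

The cyclic orders make every tree planar. The *word of a tree* is the cyclic order of its legs. The map $\pi$ sends a tree to a generator of the line indexed by its word, and sends graphs of positive genus to zero.

Up to relabelling, the six words in the table are all the words of two-vertex trees. Moreover, **the terms of each relation are exactly the two-vertex trees with the given word**. To see this, cut the word in two.

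- A four-letter word has two cuts into consecutive pairs. If one pair consists of two inputs or two outputs, the new edge has exactly one allowed direction. Otherwise it has two. This gives the $2,2,3,4$ terms of R1–R4.
- The allowed cuts of $(a\,x\,b\,c\,y)$ are $bc\,|\,yax$, $\ xb\,|\,cya$ and $cy\,|\,axb$.
- The alternating six-letter word has three cuts into consecutive triples.

In the last two cases the direction of the edge is forced. The list also shows:

> $(\ast)$ Any two consecutive letters of one of these six words lie on a common vertex in at least one of its trees.

**Lemma 3.** *The space $R^\perp$ is the kernel of $\pi$ on two-vertex graphs.*

*Proof.* Replace each generator in the table by its dual and apply (2). Each monomial becomes $\pm w\otimes\omega$, where $w$ is the word of its row and $\omega$ is the wedge of the inputs in alphabetical order. The signs are:

| R1 | R2 | R3 | R4 | R5 | R6 |
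|---|---|---|---|---|---|
| $-,+$ | $+,+$ | $+,+,+$ | $-,+,-,+$ | $+,-,-$ | $+,+,+$ |

For example, the first monomial of R4 gives
$$\big((x\,b\,e)\otimes(b\wedge e)\big)\circ_e\big((y\,a\,e)\otimes a\big)=-(a\,x\,b\,y)\otimes(a\wedge b).$$
These signs are the coefficients of the relations, except at the first term of R3. That is also the only term for which the sign (1) is $-1$. Thus pairing with the relation of word $w$ is the same as applying $\pi$ and taking the coefficient of $w\otimes\omega$. Both linear forms vanish on double edges and on trees with another word. The lemma follows. ∎

Hence $\pi$ induces a morphism $\pi:\mathsf P^!\to\mathsf Q$. No further sign computation is needed to prove it bijective.

Call a subgraph *convex* if it contains every directed path between two of its vertices. Relations may be applied to connected convex subgraphs. A *flip* replaces a convex two-vertex subtree by another with the same word. This includes reversing its edge, provided both vertices remain elementary. Lemma 3 gives two rules in $\mathsf P^!$.

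1. **A flip changes a graph only by a sign.**
2. **A graph with a double edge is zero.**

For rule 2, note that a double edge is always convex, since no vertex has more than two outputs.

## 4. Proof of Theorem 2

**Lemma 4.** *Let $a,b$ be consecutive legs of a tree. If the path from $a$ to $b$ has at least two vertices, a flip on its last two vertices shortens it. In particular, flips bring $a$ and $b$ to a common vertex.*

*Proof.* Every branch off the path carries a leg. Since $a,b$ are consecutive, all branches lie on the same side of the path. So the half-edges by which the path enters and leaves its last two vertices are consecutive in the word of that subtree. Apply $(\ast)$. ∎

**Proposition 5.** *Every word of $\mathsf Q$ is the word of a tree, and this tree is unique up to flips.*

*Proof.* Let $w$ have $m$ outputs and $n$ inputs. A tree with word $w$ must have $k$ vertices, where $k=m+n-2$ for $\mathsf B$ and $k=n-1$ for $\mathsf D$. We use induction on $k$. If $k\le1$, then $w$ is the identity or an elementary word, and the claim is clear.

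Let $k\ge2$. We will write $w$ as an elementary word $g$ glued to a shorter word $w'$ of $\mathsf Q$, and show that every tree with word $w$ can be flipped to have $g$ as a vertex. Deleting that vertex leaves a tree with word $w'$. Existence and uniqueness then both follow by induction.

*Case 1: two consecutive letters $a,b$ have the same direction.* Take $g=(a\,b\,e)$, with $e$ of the opposite direction. Then $w'$ is obtained by merging $a,b$ into one letter, and lies in $\mathsf Q$. In any tree with word $w$, Lemma 4 brings $a,b$ to a common vertex, where they are consecutive. The letters of a bracket alternate in direction, so this vertex is trivalent and equals $g$.

*Case 2: inputs and outputs alternate.* Fix consecutive letters $a,x,b$, with $a,b$ inputs.

- For $\mathsf B$, let $g$ be the product $(a\,x\,e)$. Then $w'$ is $w$ with $ax$ replaced by an output.
- For $\mathsf D$, let $g$ be the bracket $(a\,x\,b\,e)$. Then $w'$ is $w$ with $axb$ replaced by an input.

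In both cases $w'$ alternates, so it lies in $\mathsf Q$.

Given a tree with word $w$, bring $a,x$ to a common vertex $v$. Then use Lemma 4 to shorten the path from $x$ to $b$ until it has at most two vertices. These further flips do not involve $v$. Now $a,x,b$ are consecutive legs of a two-vertex subtree.

For $\mathsf B$, this subtree has word $(a\,x\,b\,f)$. Flip it to the tree in which $(e\,b\,f)$ feeds $g$. The word $(e\,b\,f)$ is elementary for either direction of $f$, because it has the input $b$ and the output $e$.

For $\mathsf D$, the tree has $n-m=0$ products. So the subtree has the alternating six-letter word, and one of its three cuts produces $g$. ∎

**Lemma 6.** *In $\mathsf{BIB}^!$, every triangle is zero.*

*Proof.* Since there is no directed cycle, the edges are $p\to q\to r$ and $p\to r$. Call $q$ the middle vertex. The subtrees $\{p,q\}$ and $\{q,r\}$ are convex. Each vertex has one leg, which is an input at $p$ and an output at $r$. As we travel around the triangle, the cyclic orders place each leg on the left or on the right.

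Suppose the leg of $q$ is on the same side as the leg of another vertex. These two legs are consecutive in the four-letter word of the subtree formed by the two vertices. Hence so are the other two letters, which are the edges joining that subtree to the third vertex. By $(\ast)$, a flip turns them into a double edge, so the triangle is zero.

Otherwise, the legs of $p$ and $r$ are on the same side. If the leg of $q$ is an input, reverse $p\to q$. If it is an output, reverse $q\to r$. Every vertex still has an input and an output, so this is a flip. The middle vertex is now $p$ or $r$, and the previous case applies. ∎

**Proposition 7.** *Every graph of positive genus is zero in $\mathsf P^!$.*

*Proof.* Add the vertices one at a time, in an order compatible with the edge directions. Let $r$ be the first vertex that creates an undirected cycle. A vertex has at most two inputs, so the inputs of $r$ are two outputs $x,y$ of a single tree component $T$ of the earlier vertices. The subgraph $T\cup\{r\}$ is a component of an initial segment, hence convex. It suffices to show that it is zero.

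Write the word of $T$ as $(x\,U\,y\,V)$. If $U$ or $V$ is empty, Lemma 4 brings $x,y$ to a common vertex, which creates a double edge.

Otherwise, let $u$ be a new letter, which is an input if $U$ contains an input and an output if not. Define $v$ from $V$ in the same way, and let a bar reverse the direction of a letter. The word of $T$ is obtained by gluing $(U\bar u)$ and $(V\bar v)$ to the *core* $(x\,u\,y\,v)$.

All three words lie in $\mathsf Q$. For $\mathsf B$, each has an input and an output by construction. For $\mathsf D$, this holds because $U$ and $V$ begin and end with inputs.

By Proposition 5, we may therefore assume that $T$ is glued from trees for these three words. The core tree together with $r$ is convex, since each of the other two trees is attached by a single edge. For $\mathsf D$, the core is one bracket, and it forms a double edge with $r$. For $\mathsf B$, the core tree has two vertices, one carrying $x$ and the other $y$. It forms a triangle with $r$, which is zero by Lemma 6. ∎

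*Proof of Theorem 2.* By Propositions 5 and 7, $\mathsf P^!$ is spanned by a family consisting of one tree for each word of $\mathsf Q$. The morphism $\pi$ sends this spanning family to a basis of $\mathsf Q$. Hence it is an isomorphism. ∎

This completes the proof of Theorem 1.

## 5. The unital extensions

The unital extension $\mathsf{uP}^!$ is obtained from $\mathsf P^!$ by adjoining a generator $\eta$ of degree $1$, with one output and no input, subject to
$$(\mu^x_{ae})^\vee\eta^e=\mathrm{id}=-(\mu^x_{ea})^\vee\eta^e .$$
The opposite sign convention amounts to replacing $\eta$ by $-\eta$.

**Corollary 8** ([LV], [Q]). *There are isomorphisms $\mathsf{uBIB}^!\cong\mathsf W\cong\mathsf{uDPois}^!$, and the canonical maps $\mathsf P^!\to\mathsf{uP}^!$ are injective.*

*Proof.* By (2), the assignment $\eta^x\mapsto(x)\otimes1$ extends $\pi$ to a morphism $\mathsf{uP}^!\to\mathsf W$. Its composite with $\mathsf P^!\to\mathsf{uP}^!$ is injective by Theorem 2, which proves the last assertion.

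By Theorem 2 again, $\mathsf{uP}^!$ is spanned by words of $\mathsf Q$ with some inputs *marked*, that is, filled with $\eta$. Up to sign, $\pi$ erases the marks. Every word of $\mathsf W$ arises in this way: put a mark in each gap.

Inserting a mark next to a letter amounts to gluing on a product with $\eta$ in one input. By the unit relations, this changes the element only by a sign. Two marked words with the same erasure become equal after further marks are inserted, so they agree up to sign. Thus $\pi$ again sends a spanning family to a basis. ∎

Dualizing and applying the cobar construction recovers Quesney's identification of curved homotopy balanced infinitesimal bialgebras with curved homotopy double Poisson gebras.

## References

[A] M. Aguiar, *On the associative analog of Lie bialgebras*, J. Algebra 244 (2001), 492–532.

[K] A. Khoroshkin, *Input/output coloring and Gröbner basis for dioperads*, arXiv:2602.20069.

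[KTV] M. Kontsevich, A. Takeda and Y. Vlassopoulos, *Pre-Calabi–Yau algebras and topological quantum field theories*, arXiv:2112.14667.

[LV] J. Leray and B. Vallette, *Pre-Calabi–Yau algebras and homotopy double Poisson gebras*, arXiv:2203.05062.

[M1] S. Merkulov, *A complex of ribbon quivers and $\mathcal M_{g,m}$*, arXiv:2503.02020.

[M2] S. Merkulov, *On dg properads of pre-CY algebras*, arXiv:2607.10290.

[Q] A. Quesney, *Balanced infinitesimal bialgebras, double Poisson gebras and pre-Calabi-Yau algebras*, arXiv:2312.14893.

[V] B. Vallette, *A Koszul duality for props*, Trans. Amer. Math. Soc. 359 (2007), 4865–4943.

[VdB] M. Van den Bergh, *Double Poisson algebras*, Trans. Amer. Math. Soc. 360 (2008), 5711–5769.

[W] B. C. Ward, *Six operations formalism for generalized operads*, arXiv:1701.01374.
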